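\documentclass[12pt]{article}
\title{Exact burden in multivalued dp-finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage[T1]{fontenc}

\newcommand{\res}{\operatorname{res}}
\newcommand{\bdn}{\operatorname{bdn}}
\newcommand{\dpr}{\operatorname{dp-rk}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\RV}{\mathrm{RV}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
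\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}
\maketitle

\begin{abstract}
  We compute the burden of a field of finite dp-rank expanded by
  finitely many arbitrary valuation rings.  For dp-rank $d$ and $n$
  rings, the burden is at most $d+n$, and this bound is sharp.  This
  proves two conjectures of Johnson, who obtained the bound $2n$ for
  algebraically closed fields.  His third conjecture, which allows
  extra structure on the field, is false: the real exponential field
  has an expansion by one valuation ring with TP${}_2$.
\end{abstract}

\section{Introduction}
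Let $K$ be an infinite field and let $\Vv$ be a finite set of
valuation rings on $K$.  Write $(K,\Vv)$ for the pure field $K$
expanded by a predicate for each of these rings.  Call the minimal
members of $\Vv \setminus \{K\}$ the \emph{leaves}, and let $N$ be
their number.

We prove the following.
\begin{enumerate}
\item If $K$ has finite dp-rank $d$, then
  $\max(d,N) \le \bdn(K,\Vv) \le d+N$.  More precisely,
  \begin{equation*}
    \bdn(K,\Vv) = \max\Big(1,\ N,\ \max_R \big(\dpr(\res R) + \ell(R)\big)\Big).
  \end{equation*}
  Here $R$ ranges over the henselian valuation rings whose residue
  field is infinite and not algebraically closed.  The number
  $\ell(R)$ counts the leaves that are incomparable with $R$, or that
  lie strictly inside $R$ and do not induce the t-henselian topology
  of $\res R$ (Theorem~\ref{main}).
\item If $K$ is algebraically closed with $n$ independent non-trivial
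  valuations, and the residue fields $k_1,\ldots,k_n$ carry arbitrary
  extra structure, then the burden is $\sum_i \bdn(k_i)$
  (Theorem~\ref{residue-sum}).
\item If $V \in \Vv$ is henselian of residue characteristic $0$, then
  $(K,\Vv)$ has finite burden exactly when the value group and the
  multivalued residue field of $V$ do.  The same holds if $V$ is
  algebraically maximal Kaplansky (Corollary~\ref{ake}).
\item There is a valuation ring $\Oo$ on $\Rr$ such that
  $(\Rr,+,\cdot,\exp,\Oo)$ has TP${}_2$ (Theorem~\ref{counter}).
\end{enumerate}
Johnson proved the bound $2N$ for algebraically closed $K$
(\cite{source} Theorem 9.1).  He conjectured that the burden stays
finite when $K$ is dp-minimal, and more generally when $K$ is
dp-finite (\cite{source} Conjectures 11.1 and 11.2).  The first result
proves both conjectures.  The second answers the question in
\cite{source} \S 11.2.  The fourth refutes Conjecture 11.3 of
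\cite{source}, according to which naming a valuation ring preserves
finite burden in any expansion of a field.

The closest later work is by Montenegro and Rideau-Kikuchi \cite{MRK}.
They show that the burden of a \emph{bounded} perfect pseudo
$T$-closed field is the sum of the burdens of its localizations.
Their appendix extends the analysis to dependent valuations, notably
on bounded perfect PAC fields.  We therefore claim no priority for
algebraically closed fields, or for other bounded cases that follow
from their work.  Our arguments make no assumption on the Galois
group.  This is needed for Conjecture 11.2, because there are
unbounded fields of every finite dp-rank $d \ge 2$
(Example~\ref{sharp}).

The main tool is a bound on the burden of a fusion of several
structures over a common field (Theorem~\ref{fusion}).  Johnson finds
a row of an inp-pattern that is indiscernible over a single witness in
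every reduct.  This uses NIP, and costs two rows for each reduct.  We
allow a different witness in each reduct, and then glue the witnesses
along randomly chosen field embeddings.  The averaging is a form of
the Keisler measure argument of \cite{source,forking}.  Since the
reducts no longer have to be NIP, the theorem can be applied
recursively along the tree of valuations used in \cite{source}.  To
pass from a residue field to the field above it, we use Touchard's
formula \cite{Tou}.  For unbounded fields this formula involves the
groups $k^\times/k^{\times m}$, so we track their burden through the
recursion as well.  Johnson's classification of dp-finite fields
\cite{dp6} reduces the main theorem to this situation.

In \S\ref{sec:adm} we isolate the structures to be fused, and in
\S\ref{sec:approx} we prove the approximation theorem they satisfy.
The fusion theorem is in \S\ref{sec:fusion}.  Residue structure is
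added in \S\ref{sec:residue}.  In \S\ref{sec:external} we compare the
dp-rank of a henselian field with that of its value group.  We run the
recursion in \S\ref{sec:transfer} and deduce the exact formula in
\S\ref{sec:exact}.  The counterexample is in \S\ref{sec:counter}, and
\S\ref{sec:open} lists what remains open.

\subsection{Notation}
We keep the notation of \cite{source} for valuation rings: $\mm$ is
the maximal ideal of $\Oo$, the residue field is $\res \Oo$, and
$\Oo \cdot \Oo'$ is the join.  For $\Oo' \subseteq \Oo$, the image of
$\Oo'$ in $\res \Oo$ is $\Oo' \div \Oo$.  The trivial ring $K$ counts
as henselian.  Recall that the coarsenings of a valuation ring form a
chain, and that two non-trivial rings are dependent (induce the same
topology) iff their join is non-trivial.  We write $K^{\times m}$ for
the group of non-zero $m$th powers.

An \emph{enriched field} is a one-sorted expansion of an infinite
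field.  ``Definable'' allows parameters.  If $k$ is an enrichment of
$\res \Oo$, then $(K,\Oo;k)$ is the valued field expanded by the
preimages of all sets definable in $k$.

Relations $X_1(x;y_1),\ldots,X_d(x;y_d)$ on a set $M$, with $x$ a
single variable, \emph{carry a pattern} if there is an $h$ with the
following property.  For every $J<\omega$ there are parameters
$b_{s,j}$ in $M$, for $j<J$, such that
\begin{itemize}
\item in each row $s$, any $h$ of the sets $X_s(M;b_{s,j})$ have empty
  intersection, and
\item every path $\bigcap_s X_s(M;b_{s,j_s})$ is non-empty.
\end{itemize}
The \emph{burden} $\bdn(M) \in \Nn \cup \{\infty\}$ is the supremum of
the $d$ for which some $d$ definable relations carry a pattern.  In a
monster model one can take $J=\omega$, which gives an inp-pattern of
depth $d$.  Its rows may be assumed mutually indiscernible, and a
disjunction in a row may be replaced by one of its disjuncts
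(\cite{Che} Lemmas 2.2 and 7.1).  In NIP structures, burden equals
dp-rank \cite{Adl}.

\section{Admissible fields} \label{sec:adm}
We use V-topologies and t-henselian topologies in the sense of Prestel
and Ziegler \cite{PZ}.  Non-trivial valuations and orderings induce
V-topologies.  These are t-henselian when the valuation is henselian
or the ordered field is real closed.  A topology is \emph{definable}
if it has a uniformly definable basis.  For definable topologies,
t-henselianity is preserved in elementary extensions.

\begin{fact}\label{top}
  Let $K$ be a field.
  \begin{enumerate}
  \item \label{stone} If $\tau_0,\ldots,\tau_n$ are distinct
    V-topologies and $U_i$ is a non-empty $\tau_i$-open subset of $K$,
    then $\bigcap_i U_i \ne \emptyset$ (\cite{PZ} Theorem 4.1).
  \item \label{weak} If $\Oo_1,\ldots,\Oo_n$ are pairwise
    incomparable, then $\bigcap_i \Oo_i \to \prod_i \res \Oo_i$ is
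    onto (\cite{EP} Theorem 3.2.7).
  \item \label{ift} In a t-henselian topology, \'etale morphisms
    induce local homeomorphisms on $K$-points (\cite{HHJ} Proposition
    2.8).
  \item \label{unique} If $K$ is not separably closed, it has at most
    one t-henselian topology, and this topology is definable in the
    pure field (\cite{PZ} \S 7, \cite{Pre}).
  \end{enumerate}
\end{fact}

The next condition is modeled on van den Dries's description of
definable sets in henselian fields \cite{vdD}.
\begin{definition}
  An \emph{admissible field} is an enriched perfect field $M$ with a
  definable t-henselian topology, such that every definable
  $X \subseteq M^m$ is a finite union of sets $Z \cap U$, with $Z$
  Zariski closed and $U$ open.
\end{definition}
We can always take $U$ definable, by replacing it with the union of
all basic open sets $W$ such that $Z \cap W \subseteq X$.  Taking
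fibers, we see that admissibility passes to elementary extensions.  It
also passes to any reduct in which the field operations and the
topology are definable.

\begin{lemma}\label{adm}
  Let $M$ be admissible and let $\Mm \succeq M$ be a monster model.
  \begin{enumerate}
  \item \label{interior} If $a \in \Mm$ is transcendental over the
    field $M(b)$, then every $Mb$-definable subset of $\Mm$ containing
    $a$ is a neighborhood of $a$.
  \item \label{curve} If $C$ is a geometrically integral affine curve
    over $\Mm$, then every infinite definable subset of $C(\Mm)$
    contains an infinite open subset of $C(\Mm)$.
  \item \label{openpat} If $1 \le d \le \bdn(M)$ with $d$ finite, then
    some $d$ definable relations with open fibers carry a pattern in
    $M$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \begin{enumerate}
  \item Write the set as the fiber $Y_b$ of an $M$-definable set $Y$.
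    Then $(a,b) \in Z \cap U \subseteq Y$ for some $Z$ and $U$ defined
    over $M$.  The fiber $Z_b$ is Zariski closed over $M(b)$ and
    contains $a$, so it is the whole line.  Thus
    $a \in U_b \subseteq Y_b$.
  \item One of the pieces $Z \cap U$ is infinite.  Then $Z$ contains
    $C$, so this piece is $C(\Mm) \cap U$.
  \item For $d=1$, use disjoint basic open sets.  For $d \ge 2$, take
    a mutually indiscernible inp-pattern $X_s(x;b_{s,j})$, and let $a$
    realize the path with all $j_s=0$.  Then $a \notin \acl(b_{s,0})$
    for every $s$.  Otherwise, any other row would be indiscernible
    over $a$, and hence consistent.  A definable subset of $\Mm$
    differs from its interior by a finite set, so $a$ is interior to
    each $X_s(\Mm;b_{s,0})$.  By mutual indiscernibility, the
    interiors still form an inp-pattern. \qedhere
  \end{enumerate}
\end{proof}

\section{Approximation on curves} \label{sec:approx}
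The arguments of this section are essentially those of \cite{forking}
Theorem 4.1; see also \cite{HHJ} Proposition 4.2 and \cite{MRK} \S 3.
We include them to have the exact statements we need.

\begin{lemma}\label{dense}
  Let $\tau$ be a t-henselian topology on $K$.  Let $w$ be a
  non-trivial valuation on $K^{alg}$ whose restriction to $K$ does not
  induce $\tau$.  Then $K$ is $w$-dense in $K^{alg}$.  In particular,
  $K$ and $K^{alg}$ have the same residue field.
\end{lemma}
\begin{proof}
  Let $\alpha \in K^{alg}$ have minimal polynomial $f$ of degree $e$.
  By Fact~\ref{top}.\ref{ift}, the monic polynomials of degree $e$
  with $e$ distinct roots in $K$ form a non-empty $\tau$-open set.  By
  Fact~\ref{top}.\ref{stone}, this set contains polynomials
  $g=\prod_j (X-\beta_j)$ arbitrarily $w$-close to $f$.  The value
  group of $K$ is cofinal in that of $K^{alg}$.  So
  $w(g(\alpha)) = \sum_j w(\alpha-\beta_j)$ can be made arbitrarily
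  large, and hence so can $\max_j w(\alpha-\beta_j)$.
\end{proof}

\begin{proposition}\label{approx}
  Let $K$ be a perfect field with a t-henselian topology $\tau_0$.
  Let $\Omega \supseteq K$ be algebraically closed, with topologies
  $\tau_1,\ldots,\tau_n$ induced by non-trivial valuations.  Suppose
  that $K$ is dense in $\Omega$ for each of them, and that
  $\tau_0,\ldots,\tau_n$ are distinct on $K$.  Let $C$ be a
  geometrically integral curve over $K$.  If $U_0 \subseteq C(K)$ and
  $U_1,\ldots,U_n \subseteq C(\Omega)$ are infinite and each $U_i$ is
  $\tau_i$-open, then $\bigcap_i U_i$ is infinite.
\end{proposition}
\begin{proof}
  We use induction on $n$, the case $n=0$ being trivial.  The
  hypotheses survive the removal of finitely many points.  So we may
  assume that $C$ is smooth and projective, and it is enough to find
  one point of the intersection.

  Let $g$ be the genus.  By induction, choose $g+1$ distinct points in
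  $\bigcap_{i<n} U_i \subseteq C(K)$.  Riemann--Roch gives a
  non-constant $f \in K(C)$ whose poles $P_1,\ldots,P_e$ are simple
  and lie among these points.  The morphism $f : C \to \Pp^1$ has
  degree $e$ and is \'etale at each $P_j$.

  For $i<n$, apply Fact~\ref{top}.\ref{ift} to disjoint
  $\tau_i$-neighborhoods of the $P_j$ inside $U_i$.  We get a
  non-empty $\tau_i$-open $W_i \subseteq K$ such that each
  $t \in W_i$ has $e$ distinct preimages in $U_i$.  These are then all
  the preimages of $t$ in $C(\Omega)$.

  Since $U_n$ is infinite, it contains a point other than a pole at
  which $f$ is \'etale.  So $f(U_n)$ contains a non-empty
  $\tau_n$-open subset of $\Omega$.  By density, it contains a
  non-empty $\tau_n$-open $W_n \subseteq K$.  Take
  $t \in \bigcap_{i \le n} W_i$ by Fact~\ref{top}.\ref{stone}.  A
  preimage of $t$ in $U_n$ lies in every $U_i$.
\end{proof}

\section{Fusion} \label{sec:fusion}
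Throughout this section, fix a perfect field $K$ and the following
data:
\begin{itemize}
\item An admissible structure $M_0$ on $K$, with topology $\tau_0$.
\item Admissible structures $M_1,\ldots,M_n$ on $K^{alg}$, where the
  topology $\tau_i$ of $M_i$ comes from a valuation definable in
  $M_i$.
\end{itemize}
Assume that $\tau_0,\ldots,\tau_n$ are distinct on $K$.  The
\emph{fusion} $M$ is the structure on $K$ whose basic relations are
the sets $X \cap K^m$, for $X$ definable in some $M_i$.  The name is
borrowed from the interpolative fusions of \cite{KTW}.

Let $\Ll_i$ be the language of $M_i$, with constants for all its
elements.  Take a monster model $\Kk \subseteq \Omega$ of the pair
$K \subseteq K^{alg}$ equipped with all the $M_i$.  Let $\Mm_0$ be the
$\Ll_0$-structure $\Kk$, and for $i \ge 1$ let $\Mm_i$ be the
$\Ll_i$-structure $\Omega$.  We write $\equiv^i$ for equality of types
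in $\Mm_i$.  Note that $\Kk$ is also a monster model of the fusion.
Density (Lemma~\ref{dense}) and distinctness of the topologies are
first-order conditions, so Proposition~\ref{approx} applies to
$\Kk \subseteq \Omega$.

A \emph{closed field} is a small field $B$, with
$K \subseteq B \subseteq \Kk$, that is relatively algebraically closed
in $\Kk$.  Such a $B$ is perfect, so $\Kk/B$ is regular.  Let $\cl(A)$
be the smallest closed field containing $A$.

\begin{lemma}\label{glue}
  Let $B$ be closed and let $F/B$ be a regular extension of
  transcendence degree $1$.  For $0 \le i \le n$, let
  $\theta_i : F \to \Mm_i$ be a field embedding over $B$.  Then there
  is an embedding $g : F \to \Kk$ over $B$ such that, as enumerated
  tuples,
  \begin{equation*}
    g(F) \equiv^i_B \theta_i(F) \qquad \text{for all } i.
  \end{equation*}
  Given $a \in F \setminus B$ and a $\tau_0$-neighborhood $W$ of
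  $\theta_0(a)$, we can also arrange $g(a) \in W$.
\end{lemma}
\begin{proof}
  Fix $a$ and $W$; we may take $W$ definable.  Let $c$ be a finite
  tuple from $F$ beginning with $a$.  Its locus $C$ over $B$ is a
  geometrically integral curve.  Let $X_i \subseteq C(\Mm_i)$ be an
  $\Ll_i(B)$-definable set containing $\theta_i(c)$.  By saturation,
  it suffices to find a point of $\bigcap_i X_i$ whose first
  coordinate is in $W$.

  By Lemma~\ref{adm}.\ref{interior}, the first projection of $X_i$ is
  a $\tau_i$-neighborhood of $\theta_i(a)$.  Hence the sets
  $\{z \in X_0 : z_1 \in W\}, X_1, \ldots, X_n$ are all infinite.
  They have a common point by Lemma~\ref{adm}.\ref{curve} and
  Proposition~\ref{approx}.
\end{proof}

This gives the expected description of types; compare \cite{source}
\S 5 and \cite{MRK}.
\begin{proposition}\label{types}
  Let $B$ be closed, and let $f : B \to \Kk$ be a partial elementary
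  map of $\Mm_i$ for every $i$.  Then $f$ is elementary for the
  fusion.
\end{proposition}
\begin{proof}
  We show that such maps form a back-and-forth system.  Because $f$ is
  $\Ll_0$-elementary, it fixes $K$, and a polynomial over $B$ has as
  many roots in $\Kk$ as its image under $f$.  So $f(B)$ is closed,
  and the system is closed under inverses.

  Given $a \in \Kk \setminus B$, let $F=\cl(Ba)$.  For each $i$,
  extend $f$ to an $\Ll_i$-elementary map $\theta_i : F \to \Mm_i$.
  Regard $F$ as an extension of $f(B)$ and apply Lemma~\ref{glue}.
  The resulting $g : F \to \Kk$ extends $f$ and is $\Ll_i$-elementary
  for every $i$.
\end{proof}

\begin{theorem}\label{fusion}
  The fusion satisfies $\bdn(M) \le \sum_{i=0}^n \bdn(M_i)$.  Equality
  holds if $K$ is algebraically closed.
\end{theorem}
\begin{proof}
  We may assume that the sum $d$ is finite; note that $d \ge 1$.
  Suppose the fusion has an inp-pattern $\varphi_s(x;b_{s,j})$ of
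  depth $d+1$.  Make the rows mutually indiscernible.  Enlarge each
  $b_{s,j}$ to an enumeration of $\cl(b_{s,j})$, keeping its type
  constant along the row, and extract a mutually indiscernible array
  again.  Now each $b_{s,j}$ enumerates a closed field.

  Let $a$ satisfy all the $\varphi_s(x;b_{s,0})$.  Then $a$ does not
  occur in any $b_{s,0}$, since otherwise another row would be
  indiscernible over $a$.  So $a$ is transcendental over each
  $b_{s,0}$.

  Say that row $s$ is \emph{$i$-bad} if $a$ satisfies some
  $\Ll_i$-formula $\psi_s(x;b_{s,0})$ for which
  $\{\psi_s(x;b_{s,j}) : j<\omega\}$ is inconsistent in $\Mm_i$.  By
  mutual indiscernibility, these formulas make the $i$-bad rows into
  an inp-pattern in $\Mm_i$.  So at most $\bdn(M_i)$ rows are $i$-bad,
  and some row is not $i$-bad for any $i$.  Write this row as
  $\varphi(x;b_j)$, and say that it is $h$-inconsistent.  Let
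  $B=\cl(b_0b_1\cdots)$.

  \begin{claim}
    For each $i$ there is $a_i \in \Mm_i$, transcendental over $B$,
    such that $a_ib_j \equiv^i ab_0$ for all $j$.
  \end{claim}
  \begin{proof}
    Let $\psi(x;b_0)$ be an $\Ll_i$-formula true of $a$, and let
    $\psi^\circ(x;y)$ define the $\tau_i$-interior of $\psi(\Mm_i;y)$.
    By Lemma~\ref{adm}.\ref{interior}, $a$ satisfies
    $\psi^\circ(x;b_0)$.  The row is not $i$-bad, so every finite
    intersection of the sets $\psi^\circ(\Mm_i;b_j)$ is non-empty.
    Being open, it is infinite.  The claim follows by compactness.
  \end{proof}

  By Proposition~\ref{types} and compactness, there are a finite tuple
  $c$ from $\cl(ab_0)$, beginning with $a$, and $\Ll_i$-formulas
  $\chi_i(z;b_0)$ true of $c$, such that
  \begin{equation}\label{implies}
    \forall z \in \Kk : \quad \bigwedge_{i=0}^n \chi_i(z;b_j)
    \implies \varphi(z_1;b_j)
  \end{equation}
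  holds for $j=0$.  By indiscernibility, it holds for every $j$.  Let
  $B_j$ be the field enumerated by $b_j$, and put
  \begin{equation*}
    D = [B_0(c) : B_0(a)], \qquad J = hD^n.
  \end{equation*}
  For all $i$ and all $j<J$, use the claim to choose a tuple $c_{i,j}$
  in $\Mm_i$, beginning with $a_i$, such that
  $c_{i,j}b_j \equiv^i cb_0$.

  For fixed $j$, the tuples $c_{0,j},\ldots,c_{n,j}$ have the same
  locus over $B_j$, and this locus is a geometrically integral curve.
  Each tuple is generic on the curve over $B$, because $a_i$ is
  transcendental over $B$.  So there is a field embedding
  \begin{equation*}
    \iota_{i,j} : B(c_{0,j}) \to \Omega, \qquad c_{0,j} \mapsto c_{i,j},
  \end{equation*}
  over $B$.  It extends the embedding $\iota_i : B(a_0) \to \Omega$
  that sends $a_0$ to $a_i$.

  Let $F=B(c_{0,0},\ldots,c_{0,J-1}) \subseteq \Kk$, a finite
  extension of $B(a_0)$.  For $i=1,\ldots,n$, choose $\theta_i$
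  uniformly at random among the finitely many extensions of $\iota_i$
  to an embedding $F \to \Omega$.  Make these $n$ choices
  independently.  The map $\iota_i$ has at most $D$ extensions to
  $B(c_{0,j})$.  As $\Omega$ is algebraically closed, all of them have
  the same number of further extensions to $F$.  Thus $\theta_i$
  extends $\iota_{i,j}$ with probability at least $1/D$.  The expected
  size of
  \begin{equation*}
    S = \{j<J : \theta_i(c_{0,j}) = c_{i,j} \text{ for } i=1,\ldots,n\}
  \end{equation*}
  is therefore at least $J/D^n=h$.  Fix a choice with $|S| \ge h$.

  Let $\theta_0 : F \to \Kk$ be the inclusion, and take $g$ from
  Lemma~\ref{glue}.  For $j \in S$ and every $i$ we have
  $g(c_{0,j}) \equiv^i_B c_{i,j}$, so $\chi_i(g(c_{0,j});b_j)$ holds.
  By (\ref{implies}), the element $g(a_0)$ satisfies $\varphi(x;b_j)$
  for all $j \in S$.  This contradicts $h$-inconsistency, and proves
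  the inequality.

  If $K$ is algebraically closed, then each $M_i$ is a reduct of $M$.
  Take a pattern with $\tau_i$-open fibers in each $M_i$, by
  Lemma~\ref{adm}.\ref{openpat}.  By Fact~\ref{top}.\ref{stone}, all
  these rows together form a pattern in $M$.
\end{proof}

We need one more invariant.
\begin{definition}
  For an enriched field $k$, let
  $q(k) = \sup_{m \ge 1} \bdn(k^\times/k^{\times m})$, where the
  quotients carry their induced structure.
\end{definition}
Equivalently, $q(k)$ is the supremum of the depths of inp-patterns in
which, for some $m$, every set is a union of cosets of the group of
$m$th powers.  We have $q(k) \le \bdn(k)$.  If all the groups
$k^\times/k^{\times m}$ are finite, then $q(k)=0$.

The next proof is in the spirit of the open core theorem of
\cite{MRK}.
\begin{proposition}\label{q-fusion}
  The fusion satisfies $q(M)=q(M_0)$.
\end{proposition}
\begin{proof}
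  The group $G=\Kk^{\times m}$ is $\tau_0$-open.  Indeed, $\Kk$ is
  perfect, so we may assume that the characteristic does not divide
  $m$, and then Fact~\ref{top}.\ref{ift} applies.

  Let $X \subseteq \Kk^\times$ be a union of cosets of $G$, definable
  in the fusion over a closed field $B$.  Suppose $a \in X$ and
  $a' \equiv^0_B a$.  We claim that $a' \in X$.  If $a \in B$, then
  $a'=a$.  Otherwise, let $F=\cl(Ba)$.  Let $\theta_0 : F \to \Kk$ be
  $\Ll_0$-elementary over $B$ with $\theta_0(a)=a'$, and let the other
  $\theta_i$ be the inclusion.  Lemma~\ref{glue} gives $g$ with
  $g(a) \in a'G$.  By Proposition~\ref{types}, $g$ is elementary for
  the fusion.  So $g(a) \in X$, and hence $a' \in X$.

  By compactness, $X$ is $\Ll_0(B)$-definable.  The sets in an
  indiscernible row are conjugate, so a row of such sets is defined by
  instances of a single $\Ll_0$-formula.  Thus $q(M) \le q(M_0)$.  The
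  reverse inequality holds because $M_0$ is a reduct of $M$.
\end{proof}

\section{Residue structure} \label{sec:residue}
\begin{definition}
  A valuation ring on $K$ is \emph{benign} if it is henselian and
  either its residue characteristic is $0$, or its residue
  characteristic is $p>0$ and $K$ has no finite extension of degree
  divisible by $p$.
\end{definition}
The second case says precisely that the valued field is algebraically
maximal Kaplansky (\cite{Kuh18} Proposition 3.1).  So these are the
benign fields of \cite{Tou}.  They include all algebraically closed
valued fields.  In the second case every element of $K$ is a $p$th
power.  In both cases, then, $K$ is perfect, and Hensel's lemma gives
$1+\mm \subseteq K^{\times m}$ for all $m \ge 1$.

Let $\RV=K^\times/(1+\mm)$, with quotient map $\rv$ and an added
element $\rv(0)=0$.  Its structure consists of the exact sequence
$1 \to k^\times \to \RV \to \Gamma \to 0$, the residue field $k$, and
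the ordered value group $\Gamma$.
\begin{fact}\label{benign}
  Let $\Oo$ be a non-trivial benign valuation ring on $K$, with value
  group $\Gamma$.
  \begin{enumerate}
  \item \label{qe} Equip $\RV$ with arbitrary extra structure.  Then
    every definable subset of $K^m$ has the form
    \begin{equation*}
      \{x : (\rv f_1(x),\ldots,\rv f_s(x)) \in Y\},
    \end{equation*}
    where the $f_j$ are polynomials over $K$ and $Y$ is definable in
    the enriched $\RV$.  Moreover, $K$ induces no further definable
    sets on $\RV$.
  \item \label{touchard} For any enrichment $k$ of $\res \Oo$,
    \begin{equation*}
      \bdn(K,\Oo;k) = \max\big(\bdn(k),\ q(k)+\dpr(\Gamma)\big).
    \end{equation*}
  \end{enumerate}
\end{fact}
Part \ref{qe} is the relative quantifier elimination of Basarab and
Kuhlmann \cite{Bas,Kuh94}.  See \cite{HHqe} Appendix A for Kaplansky
fields, and \cite{Rid} Proposition A.9 for enrichments.  Part
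\ref{touchard} is Theorem 3.12 of \cite{Tou}, which builds on
\cite{CS19}.  There the right-hand side is written
$\max_{m \ge 0} (\bdn(k^\times/k^{\times m}) + \bdn(m\Gamma))$.  For
its scope, including enriched residue fields, see also \cite{MRK}
\S 2.1.

\begin{lemma}\label{step}
  In the situation of Fact~\ref{benign}, the structure $M=(K,\Oo;k)$
  is admissible, and
  \begin{equation*}
    q(M) \le q(k)+\dpr(\Gamma)-1.
  \end{equation*}
\end{lemma}
\begin{proof}
  Split a set as in Fact~\ref{benign}.\ref{qe} according to which
  $f_j$ vanish.  Since $\rv$ is locally constant on $K^\times$, each
  piece has the form $Z \cap U$.  So $M$ is admissible.

  For the inequality, pass to an $\aleph_1$-saturated model.  There
  $k^\times$ is pure-injective, so the exact sequence splits.  Name a
  splitting $\RV \cong k^\times \times \Gamma$, which cannot lower
  $q(M)$, and pass to a monster model.  By
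  Fact~\ref{benign}.\ref{qe}, each definable subset of $\RV$ is now a
  finite union of rectangles $A \times A'$, with $A$ definable in $k$
  and $A'$ definable in $\Gamma$.

  Take an inp-pattern of $K^{\times m}$-invariant sets.  As
  $1+\mm \subseteq K^{\times m}$, it comes from a pattern in $\RV$.
  We may take the rectangles to be invariant under
  $k^{\times m} \times m\Gamma$.  After choosing disjuncts and
  extracting, each row is an indiscernible sequence of rectangles
  $A_j \times A'_j$.  Either the $A_j$ or the $A'_j$ are inconsistent.
  At most $q(k)$ rows are of the first kind.

  The remaining rows, say $e$ of them, give a pattern of
  $m\Gamma$-invariant subsets of $\Gamma$.  Given finitely many
  columns, choose $\gamma>0$ such that each path is realized in
  $[-\gamma,\gamma]$.  Each path is then realized in every one of the
  disjoint intervals $3mj\gamma+[-\gamma,\gamma]$, for $j \in \Nn$.
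  These intervals supply an extra row, so $e+1 \le \dpr(\Gamma)$.
\end{proof}

\begin{theorem}\label{residue-sum}
  Let $\Oo_1,\ldots,\Oo_n$, with $n \ge 1$, be pairwise independent
  non-trivial valuation rings on an algebraically closed field $K$.
  Let $k_i$ be any enrichment of $\res \Oo_i$.  Then
  \begin{equation*}
    \bdn(K,\Oo_1,\ldots,\Oo_n;k_1,\ldots,k_n) = \sum_{i=1}^n \bdn(k_i).
  \end{equation*}
\end{theorem}
\begin{proof}
  The value groups are divisible and $q(k_i)=0$.  So $(K,\Oo_i;k_i)$
  has burden $\bdn(k_i)$ by Fact~\ref{benign}.\ref{touchard}.  It is
  admissible by Lemma~\ref{step}, and Theorem~\ref{fusion} applies.
\end{proof}

\begin{proposition}\label{branches}
  Let $\Vv$ be a finite set of valuation rings on $K$, with $N$
  leaves.
  \begin{enumerate}
  \item \label{acf} If $K$ is algebraically closed, then
    $\bdn(K,\Vv) \le \max(1,N)$.
  \item \label{side} If $M$ is an admissible structure on $K$ whose
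    topology is induced by no member of $\Vv$, then
    $\bdn(M,\Vv) \le \bdn(M)+N$ and $q(M,\Vv) = q(M)$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  We may assume $N \ge 1$.  Divide $\Vv \setminus \{K\}$ into
  dependence classes $\Vv_1,\ldots,\Vv_n$, and let $R_i$ be the join
  of $\Vv_i$.  The $R_i$ are non-trivial and pairwise independent.
  Let $k_i$ be $\res R_i$ expanded by the rings $\Oo \div R_i$ for
  $\Oo \in \Vv_i$.  If this family has $N'_i$ leaves, then $\Vv_i$ has
  $N_i=\max(1,N'_i)$ leaves, and $N=\sum_i N_i$.
  \begin{enumerate}
  \item Use induction on the number of non-trivial rings in the
    closure of $\Vv$ under joins.  This number is smaller for $k_i$,
    so $\bdn(k_i) \le N_i$.  Now apply Theorem~\ref{residue-sum} to
    the $R_i$.
  \item Extend $R_i$ to a valuation ring $R'_i$ on $K^{alg}$.  By
    Lemma~\ref{dense}, $\res R_i=\res R'_i$, and this field is
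    algebraically closed.  The structure $M_i=(K^{alg},R'_i;k_i)$ is
    admissible.  Its burden is at most $N_i$, by part \ref{acf} and
    Theorem~\ref{residue-sum}.  Finally, $(M,\Vv)$ is a reduct of the
    fusion of $M,M_1,\ldots,M_n$.  Apply Theorem~\ref{fusion} and
    Proposition~\ref{q-fusion}. \qedhere
  \end{enumerate}
\end{proof}

\section{Externally definable sets and dp-rank} \label{sec:external}
Let $M^{Sh}$ be the expansion of $M$ by all externally definable sets.
\begin{fact}\label{sh}
  ~
  \begin{enumerate}
  \item \label{honest} Let $M$ be NIP.  Then $M^{Sh}$ is NIP.  If $X$
    is definable in $M^{Sh}$, there is a formula $\theta$ in the
    language of $M$ such that every finite $A \subseteq X$ satisfies
    $A \subseteq \theta(M;e) \subseteq X$ for some tuple $e$ from $M$
    (Shelah's theorem and honest definitions; \cite{CS13}, \cite{Sim}
    \S 3.1).
  \item \label{jahnke} A henselian valuation ring on $K$ whose residue
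    field is not separably closed is definable in $K^{Sh}$
    (\cite{Jah} Theorem A).
  \end{enumerate}
\end{fact}

\begin{lemma}\label{external}
  Let $M$ be NIP and let $M'$ be any expansion of $M$.  Suppose that
  $X_1,\ldots,X_d$ carry a pattern, and that each $X_s$ is definable
  in $M'$ or in $M^{Sh}$.  Then $\bdn(M') \ge d$.
\end{lemma}
\begin{proof}
  Take a pattern with $J$ columns and choose a witness for each path.
  If $X_s$ is definable in $M^{Sh}$, replace it by a subset
  $\theta_s(M;e)$ containing the finitely many pairs of a witness and
  a parameter that lie in $X_s$.  The rows remain $h$-inconsistent and
  the paths remain non-empty.  The formulas $\theta_s$ do not depend
  on $J$.
\end{proof}
In particular, if $M$ is dp-finite, then $M^{Sh}$ has the same
dp-rank.  Convex subgroups are externally definable.  So if an ordered
abelian group is dp-finite, then so are its convex subgroups and the
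quotients between them.

\begin{definition}
  Let $\Gamma$ be an ordered abelian group.  For a prime $p$, let
  $r_p(\Gamma)$ be the supremum of the lengths $r$ of chains of convex
  subgroups
  \begin{equation*}
    0=\Delta_0<\Delta_1<\cdots<\Delta_r \le \Gamma
  \end{equation*}
  in which every $\Delta_i/(\Delta_{i-1}+p\Delta_i)$ is infinite.  Put
  $r(\Gamma)=\sum_p r_p(\Gamma)$.
\end{definition}
For a convex subgroup $\Delta$, concatenating chains gives
\begin{equation}\label{superadd}
  r(\Delta)+r(\Gamma/\Delta) \le r(\Gamma).
\end{equation}
\begin{fact}\label{oag}
  If $\Gamma$ is a dp-finite ordered abelian group, then
  $\dpr(\Gamma) \le 1+r(\Gamma)$.
\end{fact}
This follows from the formula for dp-rank in \cite{Far} Theorem 7.2 or
\cite{HHoag} \S 4, where the chains consist of definable convex
subgroups.  The next lemma moves the patterns used for ordered groups
in \cite{DG,Far,HHoag} to the pure field.  The valuation itself need
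not be externally definable.

\begin{lemma}\label{field-rank}
  Let $F$ be an infinite perfect NIP field, and let $v$ be a henselian
  valuation on $F$ with value group $\Gamma$.  Then the pure field
  satisfies $\dpr(F) \ge 1+r(\Gamma)$.
\end{lemma}
\begin{proof}
  We may assume $r(\Gamma)>0$.  Take a finite non-empty set of primes
  $p$, and for each a chain $(\Delta_{p,i})_{i \le e_p}$ as in the
  definition, with $e_p \ge 1$.  We build a pattern of depth
  $1+\sum_p e_p$ in $F^{Sh}$, which suffices by Lemma~\ref{external}.

  Put $m=\prod_p p^{e_p}$ and $m_p=m/p^{e_p}$.  Define subgroups of
  $F^\times$ by
  \begin{equation*}
    G_{p,1}=F^{\times p}, \qquad
    G_{p,i}=F^{\times p^i} \cdot v^{-1}(\Delta_{p,i-1})
    \quad (2 \le i \le e_p).
  \end{equation*}
  For $i \ge 2$, the group $v^{-1}(\Delta_{p,i-1})$ is the unit group
  of a coarsening of $v$.  The residue field of this coarsening is
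  perfect and has a valuation with the non-divisible value group
  $\Delta_{p,i-1}$.  It is therefore not separably closed.  By
  Fact~\ref{sh}.\ref{jahnke}, every $G_{p,i}$ is definable in
  $F^{Sh}$.

  Choose $c_{p,i,j} \in F^\times$, for $j<\omega$, whose values lie in
  $\Delta_{p,i}$ and are distinct modulo
  $\Delta_{p,i-1}+p\Delta_{p,i}$.  Set
  \begin{equation*}
    g_{p,i,j}=c_{p,i,j}^{\,m_p p^{i-1}}.
  \end{equation*}
  For fixed $(p,i)$, the cosets $g_{p,i,j}G_{p,i}$ are distinct.  If
  two were equal, the difference $\delta$ of the two chosen values
  would satisfy $m_pp^{i-1}\delta \in p^i\Gamma+\Delta_{p,i-1}$.  Now
  $\Gamma/\Delta_{p,i-1}$ is torsion-free, $m_p$ is prime to $p$, and
  $\Delta_{p,i}$ is convex.  So we would get
  $\delta \in p\Delta_{p,i}+\Delta_{p,i-1}$, a contradiction.

  On the other hand, $g_{p',i',j} \in G_{p,i}$ whenever
  $(p',i') \ne (p,i)$.  If $p' \ne p$ or $i'>i$, the element is a
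  $p^i$th power.  Otherwise $i \ge 2$ and its value lies in
  $\Delta_{p,i-1}$.  So the cosets form a pattern with rows indexed by
  the pairs $(p,i)$.  A path is realized by the product of the
  corresponding elements $g_{p,i,j}$.

  It remains to add one row.  Restrict to $J$ columns, and let
  $A \subseteq F^\times$ be a finite set realizing all paths.  By
  Fact~\ref{top}.\ref{unique}, the $v$-topology is definable in $F$.
  Recursively choose basic neighborhoods
  $W_0 \supseteq W_1 \supseteq \cdots$ of $0$ and elements
  $\mu_j \in F^\times$ with
  $\mu_j^mA \subseteq W_j \setminus W_{j+1}$.  As $\mu_j^m$ lies in
  every $G_{p,i}$, the set $\mu_j^mA$ also realizes all paths.  The
  disjoint sets $W_j \setminus W_{j+1}$ are the required row.
\end{proof}

\begin{remark}\label{oag-equality}
  Equality holds in Fact~\ref{oag} when $\Gamma \ne 0$.  To see this,
  apply Lemma~\ref{field-rank} to the NIP field $\Cc((t^\Gamma))$,
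  whose dp-rank is at most $\dpr(\Gamma)$ by
  Fact~\ref{benign}.\ref{touchard}.
\end{remark}

\section{Multivalued henselian fields} \label{sec:transfer}
\begin{definition}
  A valuation ring $V$ is \emph{piecewise benign} if it is benign, or
  if it is henselian of mixed characteristic $(0,p)$ and
  $V \div V[1/p]$ is benign.
\end{definition}
\begin{remark}\label{pieces}
  Let $V$ be piecewise benign.  Then so is every coarsening of $V$.
  Moreover, let $K=V_0 \supsetneq \cdots \supsetneq V_m=V$ be a chain
  that includes $V[1/p]$ in the mixed characteristic case.  Then each
  $V_{j+1} \div V_j$ is benign.  Indeed, henselianity passes to both
  parts of a composition, and a finite extension of a residue field
  lifts to an extension of the same degree.
\end{remark}

\begin{theorem}\label{transfer}
  Let $V$ be a piecewise benign valuation ring on $K$ with dp-finite
  value group.  Let $\Vv$ be a finite set of valuation rings on $K$.
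  Let $k$ be an enrichment of $\res V$ that defines $\Oo \div V$ for
  every $\Oo \in \Vv$ contained in $V$.  For $R \supseteq V$, let
  $\Gamma_R$ be the value group of $V \div R$, and let $\lambda(R)$ be
  the number of leaves $\Oo$ that are incomparable with $V$ and
  satisfy $\Oo \cdot V \supseteq R$.  Then
  \begin{equation*}
    \bdn(K,V,\Vv;k) \le \max\Big(\bdn(k)+\lambda(V),\
    \max_{R \supsetneq V}\big(q(k)+1+r(\Gamma_R)+\lambda(R)\big)\Big).
  \end{equation*}
\end{theorem}
\begin{proof}
  Let $K=V_0 \supsetneq \cdots \supsetneq V_m=V$ list the rings $K$
  and $V$, the joins $\Oo \cdot V$ for $\Oo \in \Vv$, and $V[1/p]$ in
  the mixed characteristic case.  For $j<m$, let
  \begin{equation*}
    \Vv_j=\{\Oo \in \Vv : \Oo \text{ is incomparable with } V
    \text{ and } \Oo \cdot V=V_j\}.
  \end{equation*}
  Every member of $\Vv$ is contained in $V$, equals some $V_j$, or
  belongs to some $\Vv_j$.

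  Each $\Vv_j$ is downward closed in $\Vv$.  Indeed, suppose
  $\Oo' \subseteq \Oo \in \Vv_j$.  The coarsenings $\Oo$ and
  $\Oo' \cdot V$ of $\Oo'$ are comparable, and $\Oo$ does not contain
  $V$.  So $\Oo \subseteq \Oo' \cdot V$.  It follows that
  $\Oo' \cdot V=V_j$ and that $\Oo'$ is incomparable with $V$.
  Consequently, if $\Vv_j$ has $N_j$ leaves, then
  \begin{equation}\label{count}
    \lambda(V_j)=N_0+\cdots+N_j \quad (j<m), \qquad
    \lambda(V)=N_0+\cdots+N_{m-1}.
  \end{equation}

  Define enrichments $k_j$ of $\res V_j$ by downward recursion.  Put
  $k_m=k$, and
  \begin{align*}
    M_j &= (\res V_j,\ V_{j+1} \div V_j;\ k_{j+1}), \\
    k_j &= (M_j,\ \{\Oo \div V_j : \Oo \in \Vv_j\}).
  \end{align*}
  Then $(K,V,\Vv;k)$ is a reduct of $k_0$.

  The ring $V_{j+1} \div V_j$ is benign, and its value group
  $\Lambda_j=\Gamma_{V_j}/\Gamma_{V_{j+1}}$ is dp-finite.  So $M_j$ is
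  admissible.  For $\Oo \in \Vv_j$ we have $\Oo \cdot V_{j+1}=V_j$, so
  $\Oo \div V_j$ does not induce the topology of $M_j$.  Thus
  Proposition~\ref{branches}.\ref{side} applies.  Together with
  Lemma~\ref{step}, Fact~\ref{benign}.\ref{touchard} and
  Fact~\ref{oag}, it gives
  \begin{align*}
    q(k_j) &\le q(k_{j+1})+r(\Lambda_j), \\
    \bdn(k_j) &\le N_j+\max\big(\bdn(k_{j+1}),\ q(k_{j+1})+1+r(\Lambda_j)\big).
  \end{align*}
  By (\ref{superadd}) and downward induction,
  $q(k_j) \le q(k)+r(\Gamma_{V_j})$.  Using (\ref{superadd}) once
  more,
  \begin{equation*}
    \bdn(k_j) \le N_j+\max\big(\bdn(k_{j+1}),\ q(k)+1+r(\Gamma_{V_j})\big).
  \end{equation*}
  Iterate this inequality from $j=0$ and substitute (\ref{count}).
\end{proof}

\begin{corollary}\label{ake}
  Let $\Vv$ be a finite set of valuation rings on $K$ with $N$ leaves,
  and let $V \in \Vv$ be piecewise benign with value group $\Gamma$.
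  Let $k$ be $\res V$ expanded by the rings $\Oo \div V$, for
  $\Oo \in \Vv$ contained in $V$.  Then
  \begin{equation*}
    \max(\bdn(k),\dpr(\Gamma)) \le \bdn(K,\Vv) \le \bdn(k)+\dpr(\Gamma)+N.
  \end{equation*}
\end{corollary}
\begin{proof}
  Patterns in $k$ or $\Gamma$ pull back to $K$, which gives the lower
  bound.  The upper bound follows from Theorem~\ref{transfer},
  Remark~\ref{oag-equality}, and $q(k) \le \bdn(k)$.
\end{proof}

\section{Exact burden} \label{sec:exact}
We use the classification of dp-finite fields.
\begin{fact}[\cite{dp6} Theorem 1.3]\label{classification}
  An infinite dp-finite field $K$ has a henselian defectless valuation
  $v$, with dp-finite value group $\Gamma$, such that:
  \begin{itemize}
  \item The residue field is elementarily equivalent to $\Ff_p^{alg}$
    or to a finite extension of $\Rr$ or $\Qq_p$.
  \item In characteristic $p$, the group $\Gamma$ is $p$-divisible.
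  \item In mixed characteristic $(0,p)$, we have
    $[-v(p),v(p)] \subseteq p\Gamma$.
  \end{itemize}
\end{fact}
Below, ``$p$-adically closed'' means elementarily equivalent to a
finite extension of $\Qq_p$.

\begin{lemma}\label{spine}
  Let $K$ be an infinite dp-finite field.  There is a piecewise benign
  ring $V$ on $K$, with dp-finite value group, such that no proper
  coarsening of $V$ has algebraically closed residue field, and
  $\res V$ is one of the following:
  \begin{itemize}
  \item[(a)] algebraically closed;
  \item[(b)] real closed and archimedean;
  \item[(c)] $p$-adically closed with value group $\Zz$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Start with the ring $V$ of Fact~\ref{classification}.  Suppose its
  residue characteristic is $p>0$.  Put $W=K$ in characteristic $p$,
  and $W=V[1/p]$ otherwise.  Then $V \div W$ is henselian and
  defectless, with $p$-divisible value group and algebraically closed
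  residue field.  The degree of any finite extension of $\res W$
  equals its ramification index, which is prime to $p$.  So $V$ is
  piecewise benign, and in particular $K$ is perfect.

  If $\res V$ is algebraically closed, replace $V$ by the canonical
  henselian valuation ring.  This is the largest henselian ring with
  separably closed residue field (\cite{EP} \S 4.4).  It is a
  coarsening of $V$, so it is piecewise benign with dp-finite value
  group.  Its residue field is perfect, so we are in case (a).

  If $\res V$ is real closed, compose $V$ with the convex hull of
  $\Zz$.  If $\res V$ is $p$-adically closed with valuation ring
  $\Oo_p$, compose $V$ with $\Oo_p[1/p]$.  The new ring is henselian,
  with residue field of type (b) or (c) respectively.  Its value group
  is dp-finite by Fact~\ref{sh}.\ref{jahnke} and
  Lemma~\ref{external}.  No coarsening has algebraically closed
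  residue field, since that would force $\res V$ to be algebraically
  closed.
\end{proof}

\begin{lemma}\label{pure-adm}
  An infinite dp-finite field $F$ that is not algebraically closed has
  a unique t-henselian topology.  With this topology, the pure field
  $F$ is admissible.
\end{lemma}
\begin{proof}
  Take $V$ on $F$ as in Lemma~\ref{spine}.  If $V$ is trivial, then
  $F$ is real closed or $p$-adically closed, and admissibility follows
  from quantifier elimination (see \cite{PR} for the $p$-adic case).
  Otherwise, $V$ or $V[1/p]$ is a non-trivial benign ring, so $F$ has
  an admissible expansion by Lemma~\ref{step}.  In all cases the
  topology is unique and definable in the pure field, by
  Fact~\ref{top}.\ref{unique}.
\end{proof}

Now fix an infinite dp-finite field $K$.  Let $\Hh$ be the set of
henselian valuation rings on $K$ whose residue field is infinite and
not algebraically closed.  Residue fields of $K$ are perfect, so each
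$R \in \Hh$ is definable in $K^{Sh}$.  Hence
\begin{equation}\label{res-rank}
  \dpr(\res R) \le \dpr(K).
\end{equation}
By Lemma~\ref{pure-adm}, $\res R$ has a unique t-henselian topology,
which we denote by $\tau_R$.
\begin{definition}
  Let $R \in \Hh$.  A valuation ring $\Oo$ is \emph{transverse} to $R$
  if it is incomparable with $R$, or if $\Oo \subsetneq R$ and
  $\Oo \div R$ does not induce $\tau_R$.
\end{definition}

\begin{theorem}\label{main}
  Let $K$ be an infinite dp-finite field, and let $\Vv$ be a finite
  set of valuation rings on $K$ with $N$ leaves.  For $R \in \Hh$, let
  $\ell(R)$ be the number of leaves transverse to $R$.  Then
  \begin{equation*}
    \bdn(K,\Vv)=\max\Big(\{1,N\} \cup \{\dpr(\res R)+\ell(R) : R \in \Hh\}\Big).
  \end{equation*}
\end{theorem}
\begin{proof}
  Let $\beta$ be the right-hand side.
  \begin{claim}
    $\bdn(K,\Vv) \le \beta$.
  \end{claim}
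  \begin{proof}
    Take $V$ from Lemma~\ref{spine}.  Let
    $\Vv'=\{\Oo \div V : \Oo \in \Vv,\ \Oo \subseteq V\}$ and
    $k=(\res V,\Vv')$.  All the groups $k^\times/k^{\times m}$ are
    finite, so $q(k)=0$.  We show that every term in
    Theorem~\ref{transfer} is at most $\beta$.

    Let $R \supsetneq V$.  Then $R \in \Hh$, and $V \div R$ induces
    $\tau_R$.  Let $\Oo$ be a leaf counted by $\lambda(R)$.  It does
    not contain $V$, so it does not contain $R$.  If
    $\Oo \subsetneq R$, then $\Oo \cdot V=R$, so $\Oo \div R$ is
    independent of $V \div R$.  Thus $\Oo$ is transverse to $R$ in any
    case, and $\lambda(R) \le \ell(R)$.  By Lemma~\ref{field-rank},
    \begin{equation}\label{terms}
      1+r(\Gamma_R)+\lambda(R) \le \dpr(\res R)+\ell(R) \le \beta.
    \end{equation}

    It remains to bound $\bdn(k)+\lambda(V)$.  The leaves of $\Vv'$
    correspond to the leaves of $\Vv$ strictly inside $V$.  Let $N'$
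    be their number.

    In case (a), Proposition~\ref{branches}.\ref{acf} gives
    $\bdn(k) \le \max(1,N')$.  If $N' \ge 1$, the term is at most
    $N'+\lambda(V) \le N$.  If $N'=\lambda(V)=0$, the term is $1$.  If
    $N'=0<\lambda(V)$, let $R$ be the smallest of the joins
    $\Oo \cdot V$, for leaves $\Oo$ incomparable with $V$.  Then
    $R \supsetneq V$ and $\lambda(R)=\lambda(V)$, so (\ref{terms})
    gives $1+\lambda(V) \le \beta$.

    In cases (b) and (c), we have $V \in \Hh$.  In case (b), no
    valuation ring induces $\tau_V$, because a ring containing $\Zz$
    is unbounded in an archimedean order.  In case (c), the $p$-adic
    ring has rank one and finite residue field.  So it is the only
    ring that induces $\tau_V$, and it is comparable with no other
    non-trivial ring.  It is definable in the pure field, so we may
    delete it from $\Vv'$.  In both cases, the leaves of $\Vv'$ now
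    correspond to the leaves $\Oo \subsetneq V$ transverse to $V$.
    There are $\ell(V)-\lambda(V)$ of these.  Lemma~\ref{pure-adm} and
    Proposition~\ref{branches}.\ref{side} yield
    $\bdn(k)+\lambda(V) \le \dpr(\res V)+\ell(V) \le \beta$.
  \end{proof}

  \begin{claim}
    $\bdn(K,\Vv) \ge \beta$.
  \end{claim}
  \begin{proof}
    The burden is at least $1$ because $K$ is infinite.  Given
    finitely many pairwise incomparable non-trivial rings $\Oo_i$,
    Fact~\ref{top}.\ref{weak} provides non-zero $\pi_i \in \mm_i$ that
    are units in the other rings.  The cosets $\pi_i^j\Oo_i^\times$
    form a pattern, whose paths are realized by the products
    $\prod_i \pi_i^{j_i}$.  So the burden is at least $N$.

    Now fix $R \in \Hh$, and put $d=\dpr(\res R)$.  List the leaves
    transverse to $R$ as $\Oo_1,\ldots,\Oo_\ell$, where the first $s$
    are incomparable with $R$ and the others lie inside $R$.  Choose
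    elements $\pi_i \in R^\times$ as follows.
    \begin{itemize}
    \item For $i \le s$, apply Fact~\ref{top}.\ref{weak} to
      $R,\Oo_1,\ldots,\Oo_s$.  Take $\pi_i \in \mm_i$ with residue $1$
      in each of the other rings on this list.
    \item For $i>s$, put $\bar\Oo_i=\Oo_i \div R$.  These rings are
      pairwise incomparable and non-trivial.  Choose elements
      $\bar\pi_i \in \res R$ for them as in the previous paragraph,
      and lift $\bar\pi_i$ to $\pi_i \in R^\times$.
    \end{itemize}
    By Lemmas~\ref{pure-adm} and \ref{adm}.\ref{openpat}, the pure
    field $\res R$ has a pattern of depth $d$ with $\tau_R$-open
    fibers.  Pull it back to $R$, and add the $\ell$ rows
    $(\pi_i^j\Oo_i^\times)_j$.  Each added row consists of disjoint
    sets.

    Consider a path.  Its first $d$ entries determine a non-empty
    $\tau_R$-open $U \subseteq \res R$.  The others determine
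    exponents $j_1,\ldots,j_\ell$.  Put
    $u=\prod_{i>s}\bar\pi_i^{j_i}$.  For $i>s$, the set
    $u\bar\Oo_i^\times=\bar\pi_i^{j_i}\bar\Oo_i^\times$ is a
    neighborhood of $u$ in a V-topology other than $\tau_R$.
    Intersect those neighborhoods that belong to the same topology,
    and apply Fact~\ref{top}.\ref{stone}.  This gives
    \begin{equation*}
      \bar y \in U \cap \bigcap_{i>s}\bar\pi_i^{j_i}\bar\Oo_i^\times.
    \end{equation*}
    By Fact~\ref{top}.\ref{weak}, lift $\bar y$ to an element
    $y \in R$ that is a unit in $\Oo_1,\ldots,\Oo_s$.  Then
    $x=y\prod_{i \le s}\pi_i^{j_i}$ lies in $R$, has residue $\bar y$,
    and belongs to $\pi_i^{j_i}\Oo_i^\times$ for every $i \le \ell$.
    So $x$ realizes the path.

    The first $d$ rows are definable in $K^{Sh}$ and the rest in
    $(K,\Vv)$.  By Lemma~\ref{external}, the burden is at least
    $d+\ell$.
  \end{proof}
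  The two claims prove the theorem.
\end{proof}

\begin{corollary}
  If $K$ is an infinite field of finite dp-rank $d$ and $\Vv$ has $N$
  leaves, then
  \begin{equation*}
    \max(d,N) \le \bdn(K,\Vv) \le d+N.
  \end{equation*}
  In particular, $(K,\Vv)$ is strong and NTP${}_2$.  If $K$ is
  dp-minimal, the burden is $N$ or $N+1$.  If $K$ is algebraically
  closed, it is $\max(1,N)$.
\end{corollary}
\begin{proof}
  The upper bound follows from (\ref{res-rank}) and $\ell(R) \le N$.
  The burden is at least $d$ because $K$ is a reduct.  For
  algebraically closed $K$, the set $\Hh$ is empty.
\end{proof}

\begin{example}\label{sharp}
  Fix $d \ge 1$ and a set $S$ of $d-1$ primes.  Let
  $\Gamma \subseteq \Rr$ be a free module of infinite rank over
  $\Zz[1/p : p \notin S]$.  This group is dp-finite
  \cite{DG,Far,HHoag}, with $r(\Gamma)=d-1$.  So $K=\Cc((t^\Gamma))$
  has dp-rank $d$.  It is unbounded when $d \ge 2$, since
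  $K^\times/K^{\times p}$ is infinite for $p \in S$.  Extend the
  $p$-adic valuations of $\Qq$, for $n$ different primes, to rank one
  valuations on $K$.  These are independent of each other and of the
  $t$-adic valuation.  Thus $\ell(K)=n$, and the burden is exactly
  $d+n$.
\end{example}

\section{Extra structure} \label{sec:counter}
Theorem~\ref{main} concerns pure fields.  Finiteness of the burden
fails for dp-minimal expansions of fields, even for the real
exponential field, which is o-minimal \cite{Wil}.
\begin{theorem}\label{counter}
  There is a valuation ring $\Oo$ on $\Rr$ such that
  $(\Rr,+,\cdot,\exp,\Oo)$ has TP${}_2$.
\end{theorem}
\begin{proof}
  Choose pairwise distinct primes $P_i$, for $i<\omega$, and $Q_\eta$,
  for $\eta \in \omega^{<\omega}$.  Square roots of distinct
  squarefree positive integers are linearly independent over $\Qq$.
  By the Lindemann--Weierstrass theorem, the numbers
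  \begin{equation*}
    t_{\eta,i}=\exp\big(\sqrt{Q_\eta}\sqrt{P_i}\big) \qquad (i<|\eta|)
  \end{equation*}
  are algebraically independent over $\Qq$.  So there is a
  homomorphism from $A=\Qq[t_{\eta,i} : \eta,i]$ to $\Qq$ that sends
  $t_{\eta,i}$ to $\eta(i)$.  By Chevalley's theorem (\cite{EP}
  Theorem 3.1.1), there is a valuation ring $\Oo \supseteq A$ on $\Rr$
  such that $\mm \cap A$ is the kernel of this homomorphism.

  Consider the array of formulas
  \begin{equation*}
    \exp\big(x\sqrt{P_i}\big)-j \in \mm \qquad (i,j<\omega).
  \end{equation*}
  They are all instances of one formula.  Each row is
  $2$-inconsistent, because $\mm$ contains no non-zero integer.  Each
  finite path $\eta$ is realized by $x=\sqrt{Q_\eta}$.
\end{proof}

\section{Open questions} \label{sec:open}
\subsection{Pure fields of finite burden}
Theorem~\ref{counter} leaves Conjecture 11.3 of \cite{source} open for
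pure fields.  Does every pure field of finite burden keep finite
burden when finitely many valuation rings are named?  By
Corollary~\ref{ake}, this property lifts from the residue field along
any piecewise benign valuation with dp-finite value group.

\subsection{Imperfect fields}
Is a NIP field with finitely many valuation rings always NTP${}_2$?
Our method does not reach imperfect fields.  There the set of $p$th
powers is infinite with empty interior, so Lemma~\ref{adm} fails.

\subsection{Several non-closed localizations}
In Theorem~\ref{fusion}, every factor but one is algebraically closed.
In \cite{MRK} this restriction is absent, but the field must be
bounded.  A common generalization would be a natural setting for the
``pseudo dp-finite'' fields suggested in \cite{source} \S 11.7.

\end{document}
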